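\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\qed}{\hfill$\Box$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\numberwithin{equation}{section}

\title{Chaos in SIR Epidemiological Models under Markovian Switching}
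\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the classical SIR model, with births or with loss of immunity, when
the contact rate is subject to seasonal forcing and to Markovian switching.
We show that above the epidemic threshold the model is chaotic whenever the
rate $\eps$ at which susceptibles are replenished is small enough. For every
initial state in which the disease is present, the top Lyapunov exponent
exists almost surely and lies between $c\,\eps\log(1/\eps)$ and
$C\eps\log^3(1/\eps)$. The seasonal forcing may be of any piecewise smooth
shape or absent, the switching may be arbitrarily weak, and no small value of
$\eps$ is excluded. In contrast to SIS models, no open set of initial states
is contracted to a single solution.
\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper we prove that the switched SIR
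(susceptible-infectious-recovered) model has a positive Lyapunov exponent.
The contact rate is the product of a periodic function, which describes the
seasons, and a function of a finite Markov chain, which describes irregular
changes in the environment. Our main result, Theorem~\ref{thm:main}, applies
to every initial state with infectives present, as soon as births and loss of
immunity are slow enough. It determines the exponent up to logarithmic
factors. The proof combines Lyapunov functions for Markov systems, a
comparison argument of Sturm type, geometric control theory and an entropy
inequality.

Switched models of SIS type are well understood. Ait Rami, Bokharaie, Mason
and Wirth \cite{ABMW} related extinction under arbitrary switching to the
joint Lyapunov exponent, constructed periodic endemic orbits and gave a
stability criterion for Markovian switching. They closed by asking whether
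their endemic orbits are attractive, and whether the theory extends to SIR
models. For SIS models monotonicity leads to attractivity, both for periodic
coefficients \cite{AM80} and for Markovian switching \cite{BS19}. For SIR and
SIRS models, extinction criteria are available \cite{Proell}, as are
thresholds and ergodic theorems for Markovian switching \cite{LLC17,Str21}.
These results describe the distribution of the state. They do not say whether
two populations that live through the same sequence of environments end up
with the same epidemic curve.

This is the question of chaos in recurrent epidemics, which has been debated
since the 1980s, mainly in connection with measles \cite{OS90,ERBG00}.
Simulations have long suggested that weak noise can make the seasonally forced
models chaotic \cite{RW91,BiS02}. The rigorous results for periodic forcing
are of a different kind. Subharmonic solutions were found in \cite{Smi83}.
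Horseshoes were constructed in \cite{GP97} for a nonlinear incidence rate and
in \cite{BRR17} for the classical model. Such a chaotic set may have measure
zero and need not attract anything, so it gives no information on typical
solutions. Strange attractors were obtained in \cite{CR22} for a modified model
with logistic growth and a treatment term, and for a set of parameters of
positive measure. To our knowledge, a positive Lyapunov exponent has not
previously been proved for typical solutions of the classical model, with or
without noise.

Several ideas in the proof come from earlier work. That relative entropy
bounds the gap between Lyapunov exponents from below goes back to Furstenberg,
Ledrappier and Baxendale \cite{Fur63,Led86,Bax89}. Bedrossian, Blumenthal and
Punshon-Smith \cite{BBP22} showed, for stochastic differential equations, how
such a bound can overcome weak dissipation. The mechanism we use is a form of
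shear-induced chaos \cite{LY08}, for which positive exponents have been proved
in other systems \cite{BXY17,CE23}. The alternation of fast outbreaks with
slow recovery of the susceptibles is described for constant parameters in
\cite{JKPS21}. The difficulty in our setting is that the limit $\eps\to0$ is
singular. The system spends almost all of its time with exponentially few
infectives, and the noise acts effectively only during rare outbreaks. We show
that outbreaks of fixed size occur at a rate of at least $c\eps$, and that
they produce entropy of order $\log(1/\eps)$ each. The loss of area per
outbreak stays bounded.

The paper is organised as follows. Section~\ref{sec:prelim} collects notation
and two standard theorems, and Section~\ref{sec:problem} describes the model.
In Section~\ref{sec:freq} we bound the frequency of outbreaks from below. In
Section~\ref{sec:stretch} we show that the interval between two outbreaks
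stretches tangent vectors by a factor $1/\eps$. Section~\ref{sec:dir} treats
the effect of switching on tangent directions. The main theorem is stated and
proved in Section~\ref{sec:main}, and Section~\ref{sec:concl} contains our
conclusions.

\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm and for Lebesgue measure, and
$\|\cdot\|$ for the operator norm. The set $\PP$ of lines through the origin
of $\RR^2$ is regarded as a circle of length one, with distance $\dist$ and
Lebesgue measure $dv$. Its elements are called \emph{directions}.

A matrix $A\in\RR^{2\times2}$ with $\det A>0$ acts on $\PP$. The derivative of
this action at the direction of a unit vector $v$ is $\det A/|Av|^2$. If the
singular values of $A$ are distinct, let $a^-(A)$ be the most contracted
direction and let $a^+(A)$ be the direction of the long axis of the image of
the unit disc. The ratio of the singular values is $\det A/\|A\|^2$. Hence,
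with a universal constant $C$,
\begin{equation}\label{eq:proj}
 \dist(Av,a^+(A))\le \frac{C\det A}{\|A\|^2\,\dist(v,a^-(A))}\,.
\end{equation}

We use two standard results. The first is Krener's theorem \cite{Kre74}; see
also \cite{BH12}.

\begin{theorem}\label{thm:krener}
Let $F_1,\dots,F_m$ be smooth vector fields on a manifold of dimension $n$.
Suppose that they and their iterated Lie brackets span the tangent space at
$\zeta$. Then there are indices $j_1,\dots,j_n$ such that the map
$(s_1,\dots,s_n)\mapsto e^{s_nF_{j_n}}\circ\dots\circ e^{s_1F_{j_1}}(\zeta)$
has rank $n$ at some point with positive coordinates. These coordinates can be
required to be as small as desired.
\end{theorem}

The second is a consequence of the unstable manifold theorem \cite{Rue79},
\cite[Chapter~7]{Arn98}. It is needed only for Corollary~\ref{cor:sens}.

\begin{theorem}\label{thm:unstable}
Let $(f_n,x_n)_{n\in\mathbb Z}$ be a stationary ergodic sequence, where the
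$f_n$ are smooth diffeomorphisms of $\RR^2$ and $x_{n+1}=f_n(x_n)$. Suppose
that the $f_n$ equal the identity outside a fixed compact set and that the
first two derivatives of $f_n^{\pm1}$ are uniformly bounded. If the top
Lyapunov exponent $\lambda$ along $(x_n)$ is positive, then almost surely
there is another orbit $(x_n')$ of $(f_n)$ with
$\sup_{n\ge0}e^{\lambda n/2}|x'_{-n}-x_{-n}|<\infty$.
\end{theorem}

\section{Problem Description}\label{sec:problem}

Let $S$ and $I$ be the susceptible and infective fractions of a population.
Let $\gamma>0$ be the recovery rate, $\mu\ge0$ the birth and death rate, and
$\delta\ge0$ the rate at which immunity is lost. We consider
\begin{equation}\label{eq:sir}
\begin{aligned}
 \dot S&=\mu(1-S)+\delta(1-S-I)-\beta(t)SI,\\
 \dot I&=(\beta(t)S-\gamma-\mu)I,
\end{aligned}
\qquad\qquad \beta(t)=b(t)\,\beta_{\sigma(t)} .
\end{equation}
This is the SIR model if $\delta=0$ and the SIRS model otherwise. We put
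\[
 \eps:=\mu+\delta\in(0,1]
\]
and make the following assumptions throughout.
\begin{enumerate}[({A}1)]
\item The seasonal factor $b$ is $1$-periodic and piecewise $C^\infty$ (up to
the endpoints of the pieces), with $\inf b>0$ and $\int_0^1b\,dt=1$. The case
$b\equiv1$ is allowed.
\item The switching signal $\sigma$ is an irreducible continuous-time Markov
chain on $\MM=\{1,\dots,m\}$ with generator $\Pi=(\pi_{jk})$ and stationary
distribution $(p_j)$. The numbers $\beta_1,\dots,\beta_m$ are positive and not
all equal.
\item The mean contact rate $\bar\beta:=\sum_jp_j\beta_j$ satisfies
$\bar\beta>\gamma$.
\end{enumerate}
Assumption (A3) is the threshold condition for small $\mu$. Indeed, if
$\bar\beta<\gamma+\mu$, then $I(t)\to0$ almost surely by the law of large
numbers. We write
\[
 h(S):=\bar\beta S-\gamma,\qquad \bar S:=\gamma/\bar\beta\in(0,1),\qquad
 y:=\log I .
\]
The letters $c$ and $C$ denote positive constants that may change from line to
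line. They depend only on $\gamma,b,(\beta_j),\Pi$ and on any compact set
named in the statement at hand. They never depend on $\mu$, $\delta$ or the
initial state. The same applies to $O(\cdot)$ and to the phrase ``for small
$\eps$''.

The state $x=(S,I)$ remains in $\Delta:=\{S,I\ge0,\ S+I\le1\}$. We set
$\Delta_+:=\Delta\cap\{I>0\}$ and $\Delta_{++}:=\Delta_+\cap\{S>0\}$. On
$\Delta_+$ we have
\begin{equation}\label{eq:basic}
 \dot S=\eps(1-S)-(\delta+\beta S)I\ge-\beta S,\qquad |\dot y|\le C,\qquad
 \dot S+\dot I=\eps(1-S)-(\gamma+\eps)I .
\end{equation}
Thus solutions that start in a compact subset of $\Delta_{++}$ stay, over a
bounded time, in a compact subset of $\Delta_{++}$ that does not depend on
$\mu,\delta$ or $\sigma$. The last identity gives
\begin{equation}\label{eq:intI}
 \int_s^tI\,dt'\le\frac{1+\eps(t-s)}{\gamma}\,.
\end{equation}

Let $\varphi_t$ be the solution map of \eqref{eq:sir} from time $0$ to time
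$t$, for a given signal $\sigma$. In the coordinates $(S,y)$ the variational
equation is
\begin{equation}\label{eq:var}
 \dot\xi_1=-(\eps+\beta I)\xi_1-(\delta+\beta S)I\,\xi_2,\qquad
 \dot\xi_2=\beta\xi_1 .
\end{equation}
We denote its evolution operator by $A(t,s)$. Then
\begin{equation}\label{eq:det}
 \|A(t,s)^{\pm1}\|\le e^{C(t-s)},\qquad
 e^{-C(1+\eps(t-s))}\le\det A(t,s)=e^{-\int_s^t(\eps+\beta I)}\le1,
\end{equation}
and $D\varphi_t=\diag(1,I(t))\,A(t,0)\,\diag(1,1/I(0))$. The sequence
$X_n:=(\sigma(n),x(n))$ is a time-homogeneous Feller chain on
$\MM\times\Delta$. The filtration of $\sigma$ is denoted by $(\FF_t)$.

\section{The Frequency of Outbreaks}\label{sec:freq}

With constant parameters, solutions settle at a level $I=O(\eps)$. In this
section we show that switching prevents this: $I$ returns to a level
independent of $\eps$ with frequency at least $c\eps$.

For $1$-periodic functions $f=(f_j(t))_{j\in\MM}$ put
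$\AAA f:=\partial_tf+\Pi f$ and $\overline f:=\int_0^1\sum_jp_jf_j\,dt$. If$f$ is piecewise continuous, the equation $\AAA u=\overline f-f$ has a
periodic Lipschitz solution. With $f^0:=\sum_jp_jf_j$, one is given by
\[
 u(t)=\int_0^\infty e^{s\Pi}(f-f^0)(t+s)\,ds-\int_0^t(f^0-\overline f)\,ds .
\]
We regard $\beta$ as the function $(b(t)\beta_j)$ and fix $u$ and $u_2$ with
\[
 \AAA u=\bar\beta-\beta,\qquad \AAA u_2=d-\bar S^2(\beta-\bar\beta)u,\qquad
 d:=\bar S^2\,\overline{(\beta-\bar\beta)u}\,.
\]
Since $\AAA(u^2)$ has mean zero,
\[
 d=\frac{\bar S^2}{2}\int_0^1\sum_{j\ne k}p_j\pi_{jk}(u_k-u_j)^2\,dt>0 .
\]
Indeed, $d=0$ would make $u$, and hence $\beta$, independent of $j$.

Let $\LL:=\AAA+\dot S\,\partial_S+\dot I\,\partial_I$ be the generator of
\eqref{eq:sir}. For all functions $V$ used below, $V-\int_0^t\LL V$ evaluated
along the process is a martingale with bounded increments over unit time. In
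particular, taking $V=u$, we see that
\begin{equation}\label{eq:lln}
 \Xi(t):=\int_0^t(\beta(s)-\bar\beta)\,ds=o(t)\quad\text{almost surely.}
\end{equation}

\begin{lemma}\label{lem:test}
Put $Y:=y+Su$ and $W_\kappa:=I^\kappa(1+\kappa Su+\kappa^2u_2)$. For small
$\kappa>0$ we have $I^\kappa/2\le W_\kappa\le2I^\kappa$ and
\begin{align}
 \LL Y&=h(S)+O(\eps+I),\label{eq:LY}\\
 \LL W_\kappa&=\kappa I^\kappa\bigl[h(S)+\kappa d
   +O(\kappa|h(S)|+\kappa^2+\eps+I)\bigr].\label{eq:LW}
\end{align}
Moreover, there are $\kappa_1\in(0,1)$ and $S_1\in(0,\bar S)$ such that
\begin{equation}\label{eq:LW1}
 \LL W_{\kappa_1}\ge I^{\kappa_1}\bigl(c-C(\eps+I)\bigr)
 \qquad\text{for }S\ge S_1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\LL Y=\beta S-\gamma-\mu+S(\bar\beta-\beta)+u\dot S$ and
$\dot S=O(\eps+I)$, which gives \eqref{eq:LY}. In the same way,
\[
 \frac{\LL W_\kappa}{\kappa I^\kappa}
 =h(S)+\kappa d+\kappa\bigl[(\beta S-\gamma)S-\bar S^2(\beta-\bar\beta)\bigr]u
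 +O(\kappa^2+\eps+I).
\]
The square bracket vanishes at $S=\bar S$, so it is $O(|h(S)|)$. This proves
\eqref{eq:LW}. Choose $\kappa_1$ so small that the error
$O(\kappa_1|h|+\kappa_1^2)$ is at most $|h|/4+\kappa_1d/8$ and that
$\kappa_1d<\gamma$. Then \eqref{eq:LW1} holds with $S_1$ defined by
$h(S_1)=-\kappa_1d/2$.\qed
\end{proof}

For a function $F$ of the process we write
$\langle F\rangle:=N^{-1}\Ex\int_0^NF\,dt$. Terms $o(1)$ refer to the limit
$N\to\infty$, with $\eps$ and the initial state fixed. If $V$ is bounded, then
$\langle\LL V\rangle=o(1)$. If $V$ is bounded above, then
$\langle\LL V\rangle\le o(1)$. By \eqref{eq:intI},
$\langle I\rangle\le\eps/\gamma+o(1)$.

\begin{proposition}\label{prop:freq}
There is a compact set $K\subset\Delta_{++}$, independent of $\mu$ and
$\delta$, such that for small $\eps$ and every initial state in
$\MM\times\Delta_+$,
\[
 \liminf_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\Pb(x(n)\in K)\ge c\eps .
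\]
\end{proposition}

\begin{proof}
We use four test functions.

The function $V_1:=Y+(\bar\beta/\eps)(S+I)$ is bounded above. By
\eqref{eq:basic} and \eqref{eq:LY},
$\LL V_1=\bar\beta-\gamma+O(\eps+I/\eps)$. Hence
$\langle I\rangle\ge c\eps-o(1)$.

For $V_2:=(S+I)I^\eps$ we have $\LL V_2\le C\eps I^\eps-\gamma I^{1+\eps}$.
Also $I\le\eps^2+2I^{1+\eps}$ for small $\eps$, because $\eps^{2\eps}\to1$.
Hence $\langle I^\eps\rangle\ge c-o(1)$.

Let $k(S):=\max\{S-S_1,0\}^3-(\bar S-S_1)^3$. Then $kh>0$ except at $\bar S$,
and $k'(\bar S)>0$. So $k'(S)(1-S)+k(S)h(S)\ge c$ on $[0,1]$. For
$V_3:=k(S)W_\eps$, equation \eqref{eq:LW} gives
\[
 \LL V_3=\eps I^\eps\bigl[k'(1-S)+kh\bigr]-k'(\delta+\beta S)IW_\eps
 +O(\eps^2+\eps I)\ \ge\ c\eps I^\eps-Ck'I-C(\eps^2+\eps I).
\]
Hence $\langle k'(S)I\rangle\ge c\eps-o(1)$.

Finally let $V_4:=k'(S)W_{\kappa_1}$. We have $k''\ge0$ and $\dot S\ge-CI$, and
$k',k''$ vanish for $S\le S_1$. So \eqref{eq:LW1} gives
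\[
 \LL V_4\ge c\,k'(S)I^{\kappa_1}-CI^{1+\kappa_1}\one_{\{S\ge S_1\}} .
\]
As $I^{\kappa_1}\ge I$, we obtain
$\langle I^{1+\kappa_1}\one_{\{S\ge S_1\}}\rangle\ge c\eps-o(1)$.

Put $K_0:=\Delta\cap\{S\ge S_1,\ I\ge\eta_0\}$. Then
$I^{1+\kappa_1}\one_{\{S\ge S_1\}}\le\eta_0^{\kappa_1}I+\one_{K_0}$. For a
small constant $\eta_0$ it follows that
$\langle\one_{K_0}\rangle\ge c\eps-o(1)$. It remains to take for $K$ a compact
set containing all points reachable from $K_0$ within unit time.\qed
\end{proof}

\section{Stretching between Outbreaks}\label{sec:stretch}

We now follow a solution from one outbreak to the next.

\begin{proposition}\label{prop:stretch}
For every compact $K_1\subset\Delta_{++}$ there are a constant $\Theta$ and a
compact set $K_2\subset\Delta_{++}$ with the following property. For small
$\eps$ and every initial state in $\MM\times K_1$ there are an integer-valued
stopping time $\tau\le\Theta/\eps$ and an event $G\in\FF_\tau$ such that
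$\Pb(G)\ge c$ and, on $G$,
\[
 x(\tau)\in K_2,\qquad \|A(\tau,0)\|\ge c/\eps .
\]
Both $\tau$ and $G$ depend measurably on the initial state.
\end{proposition}

\begin{proof}
Let $\eta>0$ be a small constant, to be fixed in Step~4. The constants in
Steps~2--4 do not depend on $\eta$, but the required smallness of $\eps$ does.

{\bf Step 1:} \emph{Depletion of the susceptibles.} Choose $j$ with $\beta_j$
maximal. Then $\beta_j>\bar\beta$, so we may fix
$\gamma/\beta_j<S_2'<S_2<\bar S$. Let $n_*$ be the first integer time at which
$S\le S_2$ and $I\le\eta$. We claim that $n_*\le n_1$ with probability bounded
below, for a suitable constant $n_1=n_1(\eta)$.

With probability bounded below, $\sigma=j$ on $[1,n_1]$. Suppose that this
happens. If $S\ge S_2'$ on $[1,n_0]$ for an integer $n_0\le n_1$, then
$y(n_0)-y(1)\ge(\beta_jS_2'-\gamma-\mu)(n_0-1)$. This is impossible for a large
constant $n_0$, because $y(1)\ge-C$ and $y\le0$. As $\dot S\le\eps$, it follows
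that $S\le S_2$ on $[n_0,n_1]$ for small $\eps$. By \eqref{eq:intI} and
$|\dot y|\le C$, we have $\sum_{n_0\le n<n_1}I(n)\le C$ when $\eps n_1\le1$. So
one of these terms is at most $\eta$ if $n_1$ is large, which proves the claim.

In Steps~2--4 we condition on $\FF_{n_*}$ and restart the clock at $n_*$. Thus
$S(0)\le S_2$ and $-C(\eta)\le y(0)\le\log\eta$.

{\bf Step 2:} \emph{Descent.} By \eqref{eq:basic},
$S(t)\le S^0(t):=1-(1-S(0))e^{-\eps t}$. For $S_3\in[\bar S,1)$ define $t_1$ by
$S^0(t_1)=S_3$. The mean of $h(S^0)$ over $[0,t]$ increases with $t$. At
$t=t_1$ it is a continuous function of $(S(0),S_3)$ that does not depend on
$\eps$, and it is negative when $S_3=\bar S$. We can therefore fix
$S_3\in(\bar S,1)$ and $\theta>0$ such that, for all $S(0)\in[0,S_2]$,
\[
 \int_0^th(S^0)\,ds\le-3\theta t\quad(0\le t\le t_1),\qquad
 c/\eps\le t_1\le C/\eps .
\]
By \eqref{eq:lln} there is a constant $C_1$ such that the event
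\[
 G_1:=\{|\Xi(t)|\le C_1+\theta t\text{ for all }t\le t_1\}
\]
has probability at least $1/2$, whatever the initial mode. On $G_1$,
integration by parts gives
$|\int_0^t(\beta-\bar\beta)S^0ds|\le2(C_1+\theta t)$. Since
$\dot y\le\beta S^0-\gamma$, we obtain $I(t)\le\eta e^{2C_1-\theta t}$ on
$[0,t_1]$. Consequently, on $G_1$ and for small $\eps$,
\begin{equation}\label{eq:descent}
 \int_0^{t_1}(1+t)I\,dt\le C\eta,\qquad S(t_1)\ge S_3-C\eta,\qquad
 -C/\eps\le y(t_1)<\log\eta .
\end{equation}

{\bf Step 3:} \emph{Ascent.} Put $S_4:=(\bar S+S_3)/2$. We work on $G_1$,
condition on $\FF_{t_1}$, and take $\eta$ so small that
$S(t_1)\ge(S_3+S_4)/2$. Let $t_2$ be the first time after $t_1$ at which
$I=\eta$ or $S=S_4$. For small $\eta$ and $\eps$, Lemma~\ref{lem:test} gives
$\LL Y\ge c$ and $\LL W_{\kappa_1}\ge cI^{\kappa_1}$ on $[t_1,t_2]$. Optional
stopping yields
\[
 \Ex[t_2-t\mid\FF_t]\le C\Bigl(1+\log\frac\eta{I(t)}\Bigr)
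 \ \text{ on }\{t_1\le t<t_2\},\qquad
 \Ex\int_{t_1}^{t_2}I^{\kappa_1}dt\le C\eta^{\kappa_1}.
\]
In particular $\Ex[t_2-t_1]\le C/\eps$. Since
$r(1+\log(1/r))\le Cr^{\kappa_1}$ for $0<r\le1$, we also have
\[
 \Ex\int_{t_1}^{t_2}(1+t_2-t)I\,dt
 \le C\,\Ex\int_{t_1}^{t_2}I\Bigl(1+\log\frac\eta I\Bigr)dt
 \le C\eta^{1-\kappa_1}\Ex\int_{t_1}^{t_2}I^{\kappa_1}dt\le C\eta .
\]
By Markov's inequality and \eqref{eq:descent}, with conditional probability at
least $1/2$ we have
\begin{equation}\label{eq:quiet}
 c/\eps\le t_2\le C/\eps,\qquad
 \int_0^{t_2}\bigl(1+\min\{t,t_2-t\}\bigr)I\,dt\le C\eta .
\end{equation}
As $\dot S\ge-CI$, for small $\eta$ this forces $S(t_2)>S_4$. Hence
$I(t_2)=\eta$.

{\bf Step 4:} \emph{Stretching.} Assume \eqref{eq:quiet}, and let $\xi$ solve
\eqref{eq:var} with $\xi(0)=(1,0)$. The function $D(t):=\det A(t,0)$ lies in
$[c,1]$ for $t\le t_2$. Introduce the time $s=\int_0^t\beta D\,dt'$, so that
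$c\le\dot s\le C$, and put $\ell:=s(t_2)$ and $q(s):=\xi_2$. Then
$q'=\xi_1/D$, and
\[
 q''=-gq,\qquad q(0)=0,\quad q'(0)=1,\qquad
 0\le g\,ds=\frac{(\delta+\beta S)I}{D}\,dt\le CI\,dt .
\]
By \eqref{eq:quiet}, $\int_0^\ell s(1-s/\ell)g\,ds\le C\eta$. We now fix $\eta$
so that this is at most $1/2$ and the earlier requirements hold. If $q\ge0$ on
$[0,r]$ with $r\le\ell$, then $q$ is concave there. So $q(s)\le s$ on $[0,r]$,
and
\[
 q(r)=r-\int_0^r(r-s)gq\,ds
 \ge r\Bigl(1-\int_0^rs\bigl(1-\tfrac sr\bigr)g\,ds\Bigr)\ge\frac r2 .
\]
Thus $q$ has no zero in $(0,\ell]$, and
$\|A(t_2,0)\|\ge q(\ell)\ge\ell/2\ge c/\eps$.

We return to the original clock. Let $G$ be the event that $n_*\le n_1$ and
that $G_1$ and \eqref{eq:quiet} hold. Put $\tau:=\lceil n_*+t_2\rceil$ on $G$.
Choose $\Theta$ so that this is at most $\Theta/\eps$, and put
$\tau:=\lfloor\Theta/\eps\rfloor$ off $G$. Let $K_2$ be a compact set
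containing all points reachable within unit time from
$\Delta\cap\{S\ge S_4,\ I=\eta\}$. The intervals $[0,n_*]$ and
$[n_*+t_2,\tau]$ have bounded length, so by \eqref{eq:det} they change the norm
by a bounded factor only.\qed
\end{proof}

\section{Switching and Tangent Directions}\label{sec:dir}

A large norm over one interval does not by itself give a positive exponent,
since the next interval may undo it. The two lemmas of this section will
exclude systematic cancellation. The first says that, during an outbreak, the
switching times move the state and a tangent direction independently of each
other. The passage from brackets to densities follows \cite{BH12,BLMZ15}.

\begin{lemma}\label{lem:smooth}
Let $K\subset\Delta_{++}$ be compact. There are a constant $c_K>0$ and a finite
list of \emph{boxes} $(j',O,J)$, where $j'\in\MM$, $O$ is an open disc and
$J\subset\PP$ is an open arc, with the following property. For small $\eps$ and
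every $(\sigma(0),x(0),v)\in\MM\times K\times\PP$, there are a box in the list
and an $\FF_1$-measurable random variable $\chi\in[0,1]$ such that
\begin{equation}\label{eq:smooth}
 \Ex\bigl[\chi\,F(\sigma(1),x(1),A(1,0)v)\bigr]
 =c_K\int_O\int_JF(j',x',v')\,dv'\,dx'
\end{equation}
for all Borel functions $F\ge0$. The box and $\chi$ depend measurably on
$(\sigma(0),x(0),v)$.
\end{lemma}

\begin{proof}
First let $\mu=\delta=0$. For a function $H$ on the open quadrant, let
$X_H:=SI\,(-\partial_IH,\partial_SH)$. In the coordinates $(\log S,\log I)$
this is the Hamiltonian vector field of $H$. Let $\hat X_H$ be its lift to the
three-dimensional space of pairs (state, direction). Up to a fixed sign,
$[\hat X_F,\hat X_H]=\hat X_{\{F,H\}}$, where
$\{F,H\}:=SI(\partial_SF\,\partial_IH-\partial_IF\,\partial_SH)$.

Choose $t_0\in(0,1)$ such that $b$ is smooth on $[0,t_0]$. With time as a
fourth coordinate, mode $j$ is described on this interval by
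\[
 F_j=\partial_t+b(t)\beta_j\hat X_{S+I}-\gamma\hat X_{\log S}.
\]
The $\beta_j$ are not all equal, so the $F_j$ generate the same module over the
smooth functions as $\hat X_{S+I}$ and $\partial_t-\gamma\hat X_{\log S}$. The
two families therefore have the same span of iterated brackets at each point.
We have $\{\log S,S+I\}=I$, so this span contains $\hat X_I$, $\hat X_S$ and
their iterated brackets. From
\[
 \{S,I\}=SI,\qquad \{S,S^kI^l\}=lS^{k+1}I^l,\qquad
 \{I,S^kI^l\}=-kS^kI^{l+1},
\]
it contains $\hat X_H$ whenever $H$ is $SI$ times a polynomial. Such functions
have arbitrary $2$-jets at a point with $S,I>0$. Hence, in logarithmic
coordinates, $X_H$ can have any value and any trace-free derivative at that
point. As $SL(2,\RR)$ acts transitively on $\PP$, the fields $\hat X_H$ span
three dimensions. Together with $F_1$ they span all four.

Fix $(\sigma(0),x(0),v)$. Theorem~\ref{thm:krener} gives a sequence of modes
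and durations, of total length less than $t_0$, at which the endpoint map has
rank four. Fix the total duration, and then hold the last mode until time $1$.
The map from the switching times to $(x(1),A(1,0)v)$ then has rank three. By
irreducibility we may insert short visits to further modes, so that the
sequence starts at $\sigma(0)$ and uses only transitions of positive rate. The
rank is still three if these visits are short enough.

On the event that $\sigma$ follows this sequence on $[0,1]$, the switching
times have a positive continuous density. The endpoint map and its derivative
depend continuously on $(x(0),v,\mu,\delta)$. By the implicit function theorem,
the law of $(\sigma(1),x(1),A(1,0)v)$ dominates a fixed multiple of Lebesgue
measure on a fixed box, for all nearby $(x(0),v)$ and all small $\eps$. We
cover $\MM\times K\times\PP$ by finitely many such neighbourhoods and take the
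smallest multiple as $c_K$. Finally, $\chi$ is the Radon--Nikodym derivative of
the dominated measure with respect to the law, evaluated at the endpoint. Such
derivatives of kernels can be chosen jointly measurable.\qed
\end{proof}

The second lemma is a finite-time version of the entropy inequality of
\cite{Fur63,Led86,Bax89}. It needs no stationary measure, and we give its short
proof.

Fix an initial state in $\MM\times\Delta_+$ and an integer $H$. Let
$0=T_0\le T_1\le\dots\le T_L=H$ be integer-valued stopping times, and put
$Z_k:=(T_k,X_{T_k})$. Assume that $T_{k+1}$ is determined by $Z_k$ and the
subsequent path of $\sigma$. Let $\omega_k$ consist of $Z_k$ and the path of
$\sigma$ on $[T_k,T_{k+1}]$. Let $v_0$ be uniform on $\PP$ and independent of
$\sigma$, and put $v_k:=A(T_k,0)v_0$. By \eqref{eq:det}, the conditional law of
$v_k$ given $Z_k$ has a density $\rho_k(Z_k,\cdot)$ with values in
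$[e^{-CH},e^{CH}]$. We choose a version that is a probability density for every
value of $Z_k$.

\begin{lemma}\label{lem:entropy}
For all bounded measurable functions $\Phi_k(\omega_k,v)\ge0$,
\[
 \Ex\log\frac{\|A(H,0)\|^2}{\det A(H,0)}\ \ge\ \sum_{k=0}^{L-1}
 \Bigl(\Ex\log\bigl(1+\Phi_k(\omega_k,v_{k+1})\bigr)
 -\Ex\int_{\PP}\Phi_k(\omega_k,v)\rho_{k+1}(Z_{k+1},v)\,dv\Bigr).
\]
\end{lemma}

\begin{proof}
Let $J_k$ be the derivative at $v_k$ of the action of $A(T_{k+1},T_k)$ on
$\PP$, and put
\[
 R_k:=\frac{\rho_k(Z_k,v_k)}{J_k\,\rho_{k+1}(Z_{k+1},v_{k+1})}\,.
\]
By the strong Markov property, $v_k$ has density $\rho_k(Z_k,\cdot)$ also given
$\omega_k$. The matrix $A(T_{k+1},T_k)$ and the point $Z_{k+1}$ are functions
of $\omega_k$. So a change of variables gives
\[
 \Ex\Bigl[\frac{1+\Phi_k(\omega_k,v_{k+1})}{R_k}\Bigm|\omega_k\Bigr]
 =1+\int_{\PP}\Phi_k(\omega_k,v)\rho_{k+1}(Z_{k+1},v)\,dv .
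\]
Since $\log r\le r-1$, the $k$th summand in the statement is at most
$\Ex\log R_k$. The product of the $R_k$ telescopes. As $\rho_0=1$,
\[
 \sum_k\Ex\log R_k=-\Ex\log\rho_L(Z_L,v_L)-\Ex\log\prod_kJ_k .
\]
The first term on the right is nonpositive, because $\int\rho\log\rho\,dv\ge0$
for every probability density on $\PP$. By the chain rule,
$\prod_kJ_k\ge\det A(H,0)/\|A(H,0)\|^2$.\qed
\end{proof}

\section{Chaos in the Switched SIR Model}\label{sec:main}

We can now state our main result.

\begin{theorem}\label{thm:main}
Assume (A1)--(A3). There are constants $c,C,\eps_0>0$, depending only on
$\gamma$, $b$, $(\beta_j)$ and $\Pi$, such that the following holds for all
$\mu,\delta\ge0$ with $0<\eps=\mu+\delta\le\eps_0$. For every initial mode and
every $x\in\Delta_+$, the top Lyapunov exponent
\[
 \lambda=\lim_{t\to\infty}\frac1t\log\|D\varphi_t(x)\|
\]
of \eqref{eq:sir} exists almost surely and satisfies
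\begin{equation}\label{eq:main}
 c\,\eps\log\frac1\eps\ \le\ \lambda\ \le\ C\eps\log^3\frac1\eps\,.
\end{equation}
Moreover, $\lambda$ almost surely belongs to a finite set that does not depend
on the initial state.
\end{theorem}

\begin{remark}
(i) If $b\equiv1$, each constituent system has a globally asymptotically
stable equilibrium \cite{Het76}. The chaos is then caused by switching alone.\\
(ii) The $\beta_j$ may be arbitrarily close to each other. The theorem
therefore covers sinusoidal and term-time forcing with arbitrarily weak
Markovian noise, although $\eps_0$ depends on the noise.\\
(iii) For the SIS model $\dot I=\beta(t)(1-I)I-\gamma I$ the opposite holds.
There $1/I$ solves a linear equation, and under (A3) any two positive solutions
almost surely approach each other exponentially.
\end{remark}

The nonlinear system inherits the instability of its linearisation.

\begin{corollary}\label{cor:sens}
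In the situation of Theorem~\ref{thm:main} there is $r>0$ such that, for almost
every switching signal, every nonempty open set $U\subset\Delta$ satisfies
\[
 \limsup_{t\to\infty}\ \mathrm{diam}\,\varphi_t(U)\ge r .
\]
\end{corollary}

\begin{proof}
(of Theorem~\ref{thm:main} and Corollary~\ref{cor:sens}) In Steps~1--3 we fix
an initial state in $\MM\times\Delta_+$ and estimate $\Ex\log\|A(t,0)\|$.

{\bf Step 1:} \emph{Division of time into rounds.} Let $K$ be the set from
Proposition~\ref{prop:freq}. Let $K_1\subset\Delta_{++}$ be a compact set
containing all points reachable from $K$ within unit time, and take $\Theta$
and $K_2$ from Proposition~\ref{prop:stretch}. Fix a large integer $N$ and put
$H:=N+\lceil\Theta/\eps\rceil+2$.

Set $T_0:=0$. Given $T_k$, let $U_k$ be the first integer $n\ge T_k$ with
$x(n)\in K$. If $U_k\ge N$, put $T_{k+1}:=H$. If $U_k<N$, we say that round $k$
is \emph{played}. In that case we apply Proposition~\ref{prop:stretch} at time
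$U_k+1$, obtaining a duration $\tau_k$ and an event $G_k$, and we put
\[
 V_k:=U_k+1+\tau_k,\qquad T_{k+1}:=V_k+1\le H .
\]
If the round is not played, $G_k$ is empty. These times satisfy the hypotheses
of Lemma~\ref{lem:entropy} with $L=N+1$.

Every integer $n<N$ with $x(n)\in K$ lies in the interval $[U_k,T_{k+1})$ of a
played round. Such an interval has length at most $\Theta/\eps+2$. By
\eqref{eq:intI} and $|\dot y|\le C$, it contains at most $C$ integers with
$x(n)\in K$. Proposition~\ref{prop:freq} therefore gives, for large $N$,
\begin{equation}\label{eq:rounds}
 \sum_k\Pb(U_k<N)\ge c\eps N .
\end{equation}

{\bf Step 2:} \emph{The lower bound.} On $G_k$, the matrix
$M_k:=A(V_k,U_k+1)$ has norm at least $c/\eps$ and determinant at most one, and
$x(V_k)\in K_2$. We apply Lemma~\ref{lem:smooth} for $K_2$ on the interval
$[V_k,V_k+1]$, with the initial direction $a^+(M_k)$. Let $\chi_k$ be the
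resulting weight. Put
\[
 a_k:=A(V_k+1,V_k)\,a^+(M_k),\qquad
 \Phi_k(\omega_k,v):=\eps^{-1}\chi_k\,\one_{G_k}\,
 \one_{\{\dist(v,a_k)\le\eps\}} .
\]
Here $G_k$, $\chi_k$ and $a_k$ are functions of $\omega_k$ and do not involve
$v_0$. We estimate the two terms in Lemma~\ref{lem:entropy}.

For the second term, condition on $\FF_{V_k}$ and use \eqref{eq:smooth} with
\[
 F(j',x',a):=\int_{\PP}\one_{\{\dist(v,a)\le\eps\}}\,
 \rho_{k+1}\bigl((V_k+1,j',x'),v\bigr)\,dv .
\]
Since $\int_{\PP}F(j',x',a)\,da=2\eps$ for all $(j',x')$, we obtain
\begin{equation}\label{eq:cost}
 \Ex\int_{\PP}\Phi_k(\omega_k,v)\rho_{k+1}(Z_{k+1},v)\,dv\le C\,\Pb(U_k<N).
\end{equation}

For the first term, let $G_k'\subset G_k$ be the event that, in addition,
\[
 \dist\bigl(A(U_k+1,0)v_0,\ a^-(M_k)\bigr)\ge\sqrt\eps .
\]
On $G_k'$, \eqref{eq:proj} and \eqref{eq:det} give
$\dist(v_{k+1},a_k)\le C\eps^{3/2}\le\eps$. To bound the probability of $G_k'$,
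condition on $\FF_{U_k}$ and $v_0$, and apply Lemma~\ref{lem:smooth} for $K$ on
$[U_k,U_k+1]$, with the initial direction $A(U_k,0)v_0$. The law of the mode,
the state and the direction at time $U_k+1$ dominates $c_K$ times Lebesgue
measure on a box $(j',O,J)$, and necessarily $O\subset K_1$. The event $G_k$
and the matrix $M_k$ depend only on the mode and state at that time and on the
later signal. When these are fixed, the excluded directions form an arc of
length $2\sqrt\eps$. By Fubini's theorem and Proposition~\ref{prop:stretch},
the conditional probability of $G_k'$ on $\{U_k<N\}$ is at least
$c\,c_K|O|(|J|-2\sqrt\eps)$. As there are finitely many boxes,
$\Pb(G_k')\ge c\,\Pb(U_k<N)$ for small $\eps$.

The event $G_k'$ is determined by $\FF_{V_k}$ and $v_0$. Given these, $\chi_k$
has mean at least $c$ on $G_k$, by \eqref{eq:smooth} with $F=1$. By concavity,
$\log(1+\chi_k/\eps)\ge\chi_k\log(1/\eps)$. Therefore
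\begin{equation}\label{eq:gain}
 \Ex\log\bigl(1+\Phi_k(\omega_k,v_{k+1})\bigr)
 \ge\Ex[\chi_k\one_{G_k'}]\log\frac1\eps
 \ge c\log\frac1\eps\ \Pb(U_k<N).
\end{equation}
For small $\eps$, Lemma~\ref{lem:entropy} together with
\eqref{eq:rounds}--\eqref{eq:gain} and \eqref{eq:det} gives
\[
 2\,\Ex\log\|A(H,0)\|\ge c\eps N\log\frac1\eps-C(1+\eps H).
\]
Letting $N\to\infty$, we conclude that, for small $\eps$,
\begin{equation}\label{eq:lower}
 \liminf_{t\to\infty}\frac1t\Ex\log\|A(t,0)\|\ge c\,\eps\log\frac1\eps\,.
\end{equation}

{\bf Step 3:} \emph{The upper bound.} Put $\kappa:=1/\log(1/\eps)$ and
$s:=h(S)/(\kappa d)$. By \eqref{eq:LW}, for small $\eps$,
\[
 \LL W_{3\kappa}\ge c\kappa^2I^{3\kappa}-C(\eps+I)\ \text{ if }s\ge-\tfrac52,
 \qquad
 -\LL W_{\kappa}\ge c\kappa^2I^{\kappa}-C(\eps+I)\ \text{ if }s\le-\tfrac32 .
\]
Let $\psi:\RR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-\frac52]$ and to
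$1$ on $[-\frac32,\infty)$. Put $V:=\psi(s)W_{3\kappa}-(1-\psi(s))W_\kappa$.
Since $\dot s=O((\eps+I)/\kappa)$ and $I^\kappa\ge I^{3\kappa}$, we have
$\LL V\ge c\kappa^2I^{3\kappa}-C(\eps+I)/\kappa$. Hence
$\langle I^{3\kappa}\rangle\le C\eps\kappa^{-3}+o(1)$.

Along a solution of \eqref{eq:var}, the quantity
$Q:=\xi_1^2+(I+\eps)^2\xi_2^2$ satisfies
\[
 \dot Q\le C\Bigl(\eps+\frac I{I+\eps}\Bigr)Q,\qquad\text{and}\qquad
 \frac I{I+\eps}\le\Bigl(\frac I\eps\Bigr)^{3\kappa}=e^3I^{3\kappa}.
\]
For fixed $\eps$, $Q$ is uniformly equivalent to $|\xi|^2$. Thus
\begin{equation}\label{eq:upper}
 \limsup_{t\to\infty}\frac1t\Ex\log\|A(t,0)\|\le C\eps\log^3\frac1\eps\,.
\end{equation}

{\bf Step 4:} \emph{Stationary solutions.} Call a stationary law of the chain
$(X_n)$ \emph{endemic} if it is carried by $\MM\times\Delta_+$. Let $\nu$ be
ergodic and endemic. By Proposition~\ref{prop:freq}, $\nu(\MM\times K)>0$. By
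Lemma~\ref{lem:smooth} for $K$, $\nu$ dominates a multiple of Lebesgue measure
on one of finitely many sets $\{j'\}\times O$. Distinct ergodic laws are
mutually singular, so there are only finitely many such $\nu$.

Under $\nu$, the subadditive ergodic theorem shows that
$t^{-1}\log\|A(t,0)\|$ converges almost surely to a constant $\lambda(\nu)$. By
bounded convergence, \eqref{eq:lower} and \eqref{eq:upper}, this constant
satisfies \eqref{eq:main}. The increments $y(n+1)-y(n)$ are bounded and
stationary, so $y(t)/t$ converges almost surely. The limit is $0$ because
$y(n)$ is stationary. Hence $t^{-1}\log\|D\varphi_t\|\to\lambda(\nu)$ as well.

Cut off the vector fields outside a neighbourhood of $\Delta$, and apply
Theorem~\ref{thm:unstable} to the time-one maps of the two-sided stationary
process. There are $r,C_2>0$ such that, with positive probability, some orbit
satisfies $|x_0'-x(0)|\ge r$ and
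$|x'_{-n}-x(-n)|\le C_2e^{-\lambda(\nu)n/2}$ for all $n\ge0$. By ergodicity,
the shifts of this event occur at infinitely many positive times. So almost
surely
\begin{equation}\label{eq:sens}
 \inf_{k\ge1}\ \sup\bigl\{|\varphi_n(x')-x(n)|\ :\ n\ge k,\
 |x'-x(0)|\le1/k\bigr\}\ \ge\ r .
\end{equation}
We may take the same $r$ for all of the finitely many $\nu$.

{\bf Step 5:} \emph{Arbitrary initial states.} Let $\Lambda$ be the event that
\eqref{eq:sens} holds and that $t^{-1}\log\|D\varphi_t\|$ converges to one of
the numbers $\lambda(\nu)$. It is invariant under the unit time shift. By
Step~4 and the ergodic decomposition, it has probability one under every
endemic law. For $X\in\MM\times\Delta_+$ put $g(X):=\Pb_X(\Lambda^c)$. We show
that $g=0$.

By L\'evy's zero-one law, $g(X_n)\to\one_{\Lambda^c}$ almost surely. The event
that $x(n)\in K$ infinitely often is also invariant. By
Proposition~\ref{prop:freq} and Fatou's lemma, it has probability at least
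$c\eps$ from every initial state. So by the same law it has probability one.

Suppose that $g\ne0$. It then follows that $\sup_{\MM\times K}g=1$. For
$X\in\MM\times K$, Lemma~\ref{lem:smooth} gives
\[
 1-g(X)=\Ex_X[1-g(X_1)]\ge c\int_O\bigl(1-g(j',x')\bigr)\,dx'
\]
for one of finitely many boxes. Hence $g=1$ almost everywhere on some
$\{j'\}\times O$, and in particular at some point $X\in\MM\times\Delta_+$.

Start the chain at this point. Then $g(X_n)=1$ almost surely for all $n$. Let
$\nu_N$ be the average of the laws of $X_1,\dots,X_N$. By
Proposition~\ref{prop:freq} and Lemma~\ref{lem:smooth}, along a subsequence the
$\nu_N$ dominate a fixed multiple of Lebesgue measure on a fixed set
$\{j''\}\times O'$. Thus $g=1$ almost everywhere on that set. A weak limit
point of this subsequence is stationary, by the Feller property, and dominates
the same measure. The sets $\{I>0\}$ and $\{I=0\}$ are both invariant. So the
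normalised restriction of the limit to $\{I>0\}$ is an endemic law, and $g$ has
positive integral with respect to it. This is a contradiction.

Hence $\Lambda$ has probability one from every initial state, which proves the
theorem. The corollary follows by applying \eqref{eq:sens} to a countable dense
set of initial points in the interior of $\Delta$.\qed
\end{proof}

\begin{remark}[Epidemiological Interpretation]
The ratio $\eps/\gamma$ compares the infectious period with the time for which
an individual stays immune, and it is small for most acute infections. A small
error in the number of susceptibles left by one outbreak becomes an error
$1/\eps$ times larger in the date of the next. That outbreak then meets
different contact rates and leaves a different number of susceptibles.
Theorem~\ref{thm:main} shows that these errors accumulate and do not cancel.
Even exact knowledge of all future contact rates would therefore not allow
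long-range prediction from imprecise initial data. The result concerns the
limit of infinite population. Between outbreaks $I$ can be exponentially small
in $1/\eps$, so in a finite population local extinction must also be taken into
account.
\end{remark}

\section{Conclusion and Future Work}\label{sec:concl}

We have shown that the SIR and SIRS models with Markovian switching, with or
without seasonal forcing, are chaotic above the threshold for all sufficiently
slow replenishment of susceptibles. This bears on the last question raised in
\cite{ABMW}. The attracting endemic solutions of switched SIS models have no
general counterpart for SIR models, even in a single population group.

Several questions remain. We expect that the lower bound in \eqref{eq:main}
gives the true order of $\lambda$, but we have not closed the logarithmic gap.
Our value of $\eps_0$ comes from a compactness argument, so the theorem does
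not certify chaos for the parameters of a particular disease. The proof uses
the randomness of the switching times and says nothing about purely periodic
forcing. Finally, SEIR and multi-group models contract volume at a rate that
does not vanish with $\eps$. Treating them would require a version of
Lemma~\ref{lem:entropy} restricted to the slow directions.

\end{document}
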